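# Subsequence Testing on Compressed Strings is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that it is PSPACE-complete to decide whether one grammar-compressed string is a subsequence of another, even over a binary alphabet. The question dates from 2006, and the best previous lower bound that we know of is PP-hardness. It follows that the edit distance and longest common subsequence problems for compressed strings are PSPACE-complete too. The same gadgets show that the throughput problem for synchronous dataflow graphs is PSPACE-complete, even on a single cycle whose numbers are written in unary.

## 1 Introduction

A *straight-line program* (SLP) is a context-free grammar that generates exactly one string. The string can be exponentially longer than the grammar, and so one would like to answer questions about it without decompressing it. This is sometimes possible: equality [24] and pattern matching [13] take polynomial time even when both strings are compressed. Other problems become hard, such as computing the Hamming distance, which is #P-complete [17]. Lohrey [21] surveys the area.

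**The compressed subsequence problem.** We are given SLPs for a *pattern* $u$ and a *text* $v$, and we ask whether $u$ can be obtained from $v$ by deleting letters. For uncompressed strings, a single greedy scan gives the answer. For compressed strings, Lifshits and Lohrey [18] showed that the problem lies in PSPACE and is $\Theta_2^p$-hard, and they asked for its exact complexity. Lohrey [20] raised the lower bound to PP-hardness. The gap is still described as open in [10], and we are not aware of later progress.

### 1.1 Our contribution

**Lower bounds for strings.** We close the gap by proving PSPACE-hardness over the alphabet $\{0,1\}$. The bound carries over to edit distance, longest common subsequence and shortest common supersequence.

Our starting point is the PSPACE-hardness proof of Fearnley, Ibsen-Jensen and Savani [8] for one-clock priced timed games. The value of such a game is a monotone function of one number, which seems too little to hold a computation. Their idea is to lay out all assignments along that one axis by repeated doubling, and to read truth values from the excess of the monotone quantity over a known baseline. A quantifier is evaluated by holding a verdict until the end of a block of assignments, using an *extender*, and then cutting it back to a standard size, using a *limiter*.

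We follow this plan. Our axis is the position in the pattern, and our monotone quantity is the amount of text that the greedy scan has skipped. The gadgets have to be different, because those of [8] rely on a minimizing and a maximizing player, while the greedy scan makes no choices.

**Lower bounds for dataflow graphs.** The method applies to a second problem. Synchronous dataflow graphs [16], also called weighted event graphs, are a standard model of streaming applications. The two basic questions are whether a graph is live, meaning that it never deadlocks, and what its throughput is. We show that liveness is coNP-hard and that throughput is PSPACE-hard. Both results hold for a single cycle with unit execution times and with all rates and token counts in unary.

**Upper bounds.** Standard arguments give matching upper bounds for all of these decision problems.

### 1.2 Related work

The encoding of subset sums in our pattern is due to Lohrey [19]. In [20] he used it to list the leaves of a computation tree in order, and his PP-hardness proof counts those leaves. Lifshits and Lohrey [18] form Boolean combinations of polynomially many subsequence instances. What we add is a way to combine exponentially many leaves through polynomially many levels of gates, while keeping both grammars small.

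Formulas have been evaluated by non-crossing paths in work on grid graph reachability [3, 4], and our gates are in the same spirit. Gates for the longest common subsequence of uncompressed strings appear in [2]. Subsequence problems are tractable when only the text is compressed [7]. The algorithms of [12] and the conditional lower bounds of [1] measure running time in terms of the uncompressed length as well, which is a different regime from ours.

Dataflow graphs go back to Karp and Miller [14]. The known exact methods for liveness and throughput take exponential time in the worst case [6, 11, 22], and to our knowledge neither problem has been classified before. Our liveness result is a short reduction from the simultaneous incongruences problem of Stockmeyer and Meyer [27]. It is related to Lagarias's hardness result for integer programs with two variables per inequality [15].

## 2 Definitions

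We write $[C]$ for the number that is $1$ if the condition $C$ holds and $0$ otherwise.

**Subsequences.** We write $u\sqsubseteq v$ if $u$ is a subsequence of $v$. The *greedy embedding* matches each letter of $u$ in turn to its earliest occurrence in $v$ after the previous match. It succeeds if and only if $u\sqsubseteq v$.

**SLPs.** An SLP is a list of rules, each of the form $X_i\to a$ for a letter $a$, or $X_i\to X_jX_k$ with $j,k<i$. It generates the string derived from its last nonterminal, and its size is the number of rules. A power $X^m$ costs $O(\log m)$ further rules. The length of the generated string, and its letter at a given position, can be computed in polynomial time.

**Quantified subset sum.** An instance consists of quantifiers $Q_1,\dots,Q_n$, where $n\ge1$, and non-negative integers $w_1,\dots,w_n,t$ in binary. It asks whether
$$Q_nx_n\in\{0,1\}\ \cdots\ Q_1x_1\in\{0,1\}:\quad w_1x_1+\dots+w_nx_n=t .$$
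We put $W=\sum_i w_i$ and assume that $t\le W$. Problems of this form are known to be PSPACE-complete [9, 28], and Appendix A recalls the reduction.

## 3 Computing with a value that never decreases

The greedy embedding can fall behind, but it cannot recover text that it has skipped. We first describe a small programming language with the same limitation, and then show that a pair of strings can run any program in it.

**Jump programs.** A *jump* $\langle a,b\mid c\rangle$ consists of integers $a\le b$ and a condition $c$. It acts on an integer register $\delta$. If $c$ is true and $a\le\delta<b$, it sets $\delta$ to $b$, and otherwise it does nothing. We write $\langle a,b\rangle$ when the condition is always true.

A *program* is a finite sequence of jumps. The program $A+h$ is obtained from $A$ by adding $h$ to both endpoints of every jump.

**Relative values.** Since the register cannot return to zero, we read it relative to a baseline. Fix the truth values of all conditions. We say that $A$ *computes the bit $\alpha$ with drift $d\ge0$* if all of its endpoints lie in $[0,d+1]$ and it takes $0$ to $d+\alpha$. In that case:

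> (∗) The program $A+h$ takes $h$ to $h+d+\alpha$, and it does not move any value outside $[h,h+d]$.

The second half of (∗) gives us an extender. A verdict that is stored just above or just below the range of a subprogram survives the whole of that subprogram, however long it is.

**Gates.** Suppose that $A$ computes $\alpha$ with drift $d$, and $B$ computes $\beta$ with drift $e$. We define
$$A\vee B:=\ A;\ \ \langle d+1,\,d+e+1\rangle;\ \ B+d,$$
$$A\wedge B:=\ A;\ \ B+(d+1);\ \ \langle d,\,d+e+1\rangle .$$

Consider $A\vee B$, whose endpoints lie in $[0,d+e+1]$.

- If $\alpha=1$, the register is $d+1$ after $A$ and $d+e+1$ after the jump. This is above the range of $B+d$, so it stays there.
- If $\alpha=0$, the register is $d$ after $A$. The jump misses it, and $B+d$ takes it to $d+e+\beta$.

Now consider $A\wedge B$, whose endpoints lie in $[0,d+e+2]$.

- If $\alpha=0$, the register is $d$ after $A$, which is below the range of $B+(d+1)$. The last jump then lifts it to the new baseline $d+e+1$. This jump plays the part of the limiter.
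- If $\alpha=1$, the register reaches $d+e+1+\beta$, and the last jump misses it.

This proves the following lemma.

**Lemma 1.** *The program $A\vee B$ computes $\alpha\vee\beta$ with drift $d+e$. The program $A\wedge B$ computes $\alpha\wedge\beta$ with drift $d+e+1$.*

**From programs to strings.** We build both strings from the two *blocks* $\mathsf S=1$ and $\mathsf L=01$. In the greedy embedding, an $\mathsf S$ in the pattern consumes exactly one block of the text. An $\mathsf L$ in the pattern consumes all blocks up to and including the next $\mathsf L$. So an $\mathsf L$ in the pattern that meets a run of $\mathsf S$ blocks in the text performs a jump.

Let $A$ be a program with drift $d$ whose jumps are $\langle a_x,b_x\mid c_x\rangle$ for $0\le x<N$, and put $R=d+2$. Each jump becomes one *cell* of $R$ blocks in each string:
$$u=\prod_{x=0}^{N-1}Y_x\,\mathsf S^{R-1},\qquad v=\Big(\prod_{x=0}^{N-1}\mathsf L^{a_x}\,\mathsf S^{b_x-a_x}\,\mathsf L^{R-b_x}\Big)\mathsf L^{d}.\tag{1}$$
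Here $Y_x=\mathsf L$ if $c_x$ is true, and $Y_x=\mathsf S$ otherwise.

The number of text blocks that have been skipped always equals the register, and the suffix $\mathsf L^d$ leaves room for exactly $d$ skipped blocks. The next lemma is proved in Appendix A.

**Lemma 2.** *If $A$ computes $\alpha$ with drift $d$, then the strings in (1) satisfy $u\sqsubseteq v$ if and only if $\alpha=0$.*

## 4 PSPACE lower bound

We now turn an instance of quantified subset sum into a program of exponential length whose two strings have small SLPs.

**Overview.** The construction uses the fact that (1) separates the endpoints from the conditions. The text depends only on the endpoints, and the pattern depends only on the conditions. We will put the quantifiers and the target into the endpoints, and the subset sums into the conditions.

For $0\le i\le n$ and $0\le s\le\sum_{j>i}w_j$, let $\psi_i(s)$ be the statement
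$$Q_ix_i\cdots Q_1x_1:\quad s+w_1x_1+\dots+w_ix_i=t .$$
We define a program $P_i(s)$ that computes the bit $[\psi_i(s)\text{ is false}]$.

**Testing one assignment.** The program $P_0(s)$ has $W+1$ jumps, numbered $0,\dots,W$. Jump number $t$ has endpoints $0,1$, and all others have endpoints $0,0$. Jump number $s$ has the condition *false*, and all others have the condition *true*. The register moves from $0$ to $1$ unless $s=t$, so $P_0(s)$ computes $[s\ne t]$ with drift $0$.

**Enumerating assignments.** For $i\ge1$ we put
$$P_i(s)=\begin{cases}P_{i-1}(s)\vee P_{i-1}(s+w_i)&\text{if }Q_i=\forall,\\ P_{i-1}(s)\wedge P_{i-1}(s+w_i)&\text{if }Q_i=\exists.\end{cases}$$
By Lemma 1 and induction, $P_i(s)$ computes the required bit. Its endpoints do not depend on $s$. Its length $N_i$ and drift $d_i$ satisfy
$$N_0=W+1,\quad N_i=2N_{i-1}+1,\qquad d_0=0,\quad d_i=2d_{i-1}+[Q_i=\exists].$$

Let $u$ and $v$ be the strings (1) for $P_n(0)$, so that $R=d_n+2$. By Lemma 2, we have $u\sqsubseteq v$ if and only if the instance is true.

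For example, the instance $\exists x_1:x_1=1$ gives
$$u=\mathsf{SSS\ LSS\ LSS\ SSS\ LSS},\qquad v=\mathsf{LLL\ SLL\ LLL\ LSL\ SLL\ L}.$$
The embedding skips one block in the second cell, where $x_1=0$ fails. It skips nothing in the fourth cell, where $x_1=1$ succeeds, and so it just fits.

**Compressing the strings.** The two halves of $P_i(s)$ differ in two ways. The endpoints of the second half are translated, which translates its part of the text by some number of blocks. Its false conditions also occur $w_i$ jumps later, which translates its part of the pattern by $w_i$ cells.

Each string therefore consists of two copies of the previous level together with a few periodic runs. Appendix B gives the rules explicitly and proves the following.

**Lemma 3.** *SLPs for $u$ and $v$ can be constructed in polynomial time.*

Together with Lemma 2, this gives our main result.

**Theorem 1.** *Given SLPs for $u,v\in\{0,1\}^*$, it is PSPACE-hard to decide whether $u\sqsubseteq v$.*

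### 4.1 Other decision problems

Each of the following is equivalent to $u\sqsubseteq v$.

1. The strings have a common subsequence of length at least $|u|$.
2. The strings have a common supersequence of length at most $|v|$.
3. The edit distance between the strings is at most $|v|-|u|$.

For (3), note that this many edits can increase the length by $|v|-|u|$ only if they are all insertions.

We can also amplify the difference between the two outcomes. A *window* for $u$ in $v$ is a contiguous substring of $v$ that contains $u$ as a subsequence. Take $u$ and $v$ from our reduction, let $K=2^m(|v|+1)$, and put
$$u'=u0,\qquad v'=v0\,(1^K0)^{|u|+1}.$$
Then $u'\sqsubseteq v'$. If $u\sqsubseteq v$, there is a window for $u'$ of length $|v|+1$. Otherwise, every embedding matches the last letter of $u'$ beyond the prefix $v0$. Since $u$ also contains a $0$, every window is then longer than $K$.

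If the original SLPs have total size $g_0$, the new ones have size $O(g_0+m)$. Taking $m=g_0^{\lceil2/\varepsilon\rceil}$ gives the last part of the next theorem.

**Theorem 2.** *For two binary strings given by SLPs of total size $g$, the threshold problems for longest common subsequence, shortest common supersequence and edit distance are PSPACE-hard. For each fixed $0<\varepsilon<1$, it is PSPACE-hard to approximate the length of a shortest window within a factor $2^{g^{1-\varepsilon}}$.*

## 5 Lower bounds for synchronous dataflow

**The model.** A *dataflow graph* is a directed multigraph whose vertices are *actors* and whose edges are *channels*. A channel $e$ has a production rate $p_e\ge1$, a consumption rate $c_e\ge1$, and $m_e\ge0$ initial tokens. An actor $i$ has an execution time $\tau_i\ge1$. All of these are integers.

A *firing* of an actor removes $c_e$ tokens from each incoming channel when it starts, and adds $p_e$ tokens to each outgoing channel when it ends. Firings start as early as possible, and they may overlap. Hence the number $z_j(t)$ of firings of $j$ started by time $t$ is zero for $t<0$, and for $t\ge0$ it is
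$$z_j(t)=\min_{e=(i,j)}\left\lfloor\frac{m_e+p_e\,z_i(t-\tau_i)}{c_e}\right\rfloor.\tag{2}$$

As usual, we assume that the graph is strongly connected and *consistent*. The latter means that there are positive integers $q_i$ with $p_eq_i=c_eq_j$ for every channel $e=(i,j)$. The graph is *live* if every $z_j$ is unbounded. The *throughput* of $j$ is $\lim_t z_j(t)/t$. The throughput problem asks whether this is at least a rational number given in binary.

**Rings.** A *ring* is a single cycle of actors $1,\dots,\ell$ with execution time $1$, in which actor $i$ both consumes and produces $g_i$ tokens. Every ring is consistent. If the channel entering $i$ has $m_i$ initial tokens, then (2) becomes
$$g_iz_i(t)=\varphi_i\big(g_{i-1}z_{i-1}(t-1)\big),\qquad\text{where }\varphi_i(x)=g_i\left\lfloor\frac{x+m_i}{g_i}\right\rfloor$$
and index $0$ means $\ell$. So $g_\ell z_\ell(k\ell-1)$ is the $k$-th iterate of $\varphi_\ell\circ\dots\circ\varphi_1$ at $0$. Once again the whole computation is carried by one number that never decreases.

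**Bumps.** A *bump* is a map $y\mapsto y+[y\equiv a\bmod g]$. A *shift* is a map $y\mapsto y+h$ with $h\ge0$. Both are non-decreasing. To implement a composition of such maps, choose a prime $\Gamma$ larger than all of the moduli, and represent $y$ by $\Gamma y$.

A shift needs one actor, with rate $\Gamma$ and $\Gamma h$ initial tokens on its incoming channel.

A bump needs two actors. The first has rate $g$ and $m=(-\Gamma a)\bmod g$ initial tokens. It maps $\Gamma y$ to $\Gamma y+m-r$, where $r=\Gamma(y-a)\bmod g$. The second has rate $\Gamma$ and $\Gamma-m$ initial tokens, so it outputs
$$\Gamma\left\lfloor\frac{\Gamma y+\Gamma-r}{\Gamma}\right\rfloor=\Gamma\,(y+[r=0]).$$
Since $\Gamma$ is coprime to $g$, we have $r=0$ exactly when $y\equiv a\bmod g$. We obtain the following lemma.

**Lemma 4.** *Let $\Psi$ be a composition of bumps and shifts, given in unary. In polynomial time we can construct a ring, also in unary, with $z_\ell(k\ell-1)=\Psi^k(0)$ for all $k\ge0$.*

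**Liveness.** Suppose that $\Psi$ consists only of bumps. Then $\Psi(y)\ge y$, with equality exactly when $y$ lies in none of their residue classes. The orbit of $0$ cannot pass a non-negative fixed point, because $\Psi$ is non-decreasing. So the ring is live if and only if the classes cover all natural numbers.

Let $\pi_i$ be the $i$-th prime. Given a 3-CNF formula, let $y$ represent the assignment in which variable $i$ is true when $\pi_i$ divides $y$. For each clause, include a bump for every residue that falsifies it, modulo the product of the primes of its variables. There are polynomially many such bumps. By the Chinese remainder theorem, they cover all numbers if and only if the formula is unsatisfiable.

**Theorem 3.** *Liveness is coNP-hard, even for rings given in unary.*

**Throughput.** Fix a quantified formula $Q_nx_n\cdots Q_1x_1\,F$ with $F$ in 3-CNF, and put $Q_{n+1}=\exists$. Each lap of the ring will examine one assignment. A lap can move $y$ only by a polynomial amount, so we cannot use the exponentially long jumps of Section 4. Instead, the extender records the level of the quantifier that has been settled.

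We use a register $\rho\in\{-n,\dots,n\}$. The value $j>0$ means that the current block of $2^j$ assignments is already known to be true. The value $-j$ means that it is known to be false, and $0$ means that nothing is known.

For $0\le\kappa<2^n$, read the binary digits of $\kappa$ as an assignment $x_n\dots x_1$, and let $h$ be the number of trailing ones. The *verdict* of $\rho$ at $\kappa$ is true if $\rho>0$, or if $\rho=0$ and $\kappa$ satisfies $F$. Otherwise it is false. Define
$$\mu_\kappa(\rho)=\begin{cases}\rho&\text{if }|\rho|>h,\\ h+1&\text{if }|\rho|\le h,\ Q_{h+1}=\exists\text{ and the verdict is true},\\ -(h+1)&\text{if }|\rho|\le h,\ Q_{h+1}=\forall\text{ and the verdict is false},\\ 0&\text{otherwise.}\end{cases}$$
For $\kappa\ge2^n$, put $\mu_\kappa(\rho)=0$.

The next two lemmas are proved in Appendix C. The first says that these maps evaluate the formula. The second, which uses the gates of Section 3, says that one lap can apply them.

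**Lemma 5.** *Each $\mu_\kappa$ is non-decreasing. If $\mu_0,\dots,\mu_{2^n-1}$ are applied in turn to $0$, all intermediate values lie in $[-n,n]$. The final value is $n+1$ if the quantified formula is true, and $0$ otherwise.*

**Lemma 6.** *Let $M=\pi_1\cdots\pi_{n+2}$. In polynomial time we can construct, in unary, a number $R>2n+1$ and a composition $\Psi$ of shifts and of bumps whose moduli divide $RM$, with the following property. For all $k\ge0$ and $|\rho|\le n$, and with $\kappa=k\bmod M$,*
$$\Psi(Rk+n+\rho)=\begin{cases}R(k+1)+n+\mu_\kappa(\rho)&\text{if }\mu_\kappa(\rho)\le n,\\ R(k+2)&\text{if }\mu_\kappa(\rho)=n+1.\end{cases}$$

Let $\beta$ be the truth value of the quantified formula, and follow the orbit of $y=n$. After $2^n$ laps we have $k=2^n+\beta$. Since $M\ge2^n+2$, at least one more lap is needed to reach $k=M$, and these laps set $\rho$ to $0$. Therefore $\Psi^{M-\beta}(n)=RM+n$.

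The map $\Psi$ is non-decreasing and commutes with adding $RM$. So $\Psi^k(0)\le\Psi^k(n)\le\Psi^k(0)+RM$ for all $k$. The ring from Lemma 4 is therefore live, and its last actor has throughput
$$\frac{RM}{\ell\,(M-\beta)} .$$

Some authors forbid two firings of the same actor to overlap. Appendix C also converts our ring into a graph in which this never happens.

**Theorem 4.** *The throughput problem is PSPACE-hard, even for live rings given in unary. If overlapping firings are forbidden, it is PSPACE-hard for live graphs given in unary with unit execution times.*

## 6 Upper bounds

**Strings.** The greedy embedding needs only two binary counters, as observed in [18]. For the other three threshold problems, we guess an alignment from left to right while storing two positions and a score. Savitch's theorem then gives membership in PSPACE.

**Liveness.** A graph fails to be live if and only if there are natural numbers $\bar z_j$ such that every actor $j$ has an incoming channel $e=(i,j)$ with
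$$m_e+p_e\bar z_i<c_e(\bar z_j+1).$$
If such numbers exist, then (2) gives $z_j(t)\le\bar z_j$ by induction on $t$. Conversely, if the graph is not live, strong connectivity makes every $z_j$ bounded, and we take $\bar z_j$ to be its final value. After guessing the channels, we are left with an integer program, whose feasibility is in NP [23].

**Throughput.** We use the standard expansion of a dataflow graph [26]. Let $q$ be the least consistency vector, which has polynomially many bits. The expansion has a vertex $(j,k)$ for each actor $j$ and each $1\le k\le q_j$. For each channel $e=(i,j)$, write
$$\lceil(c_ek-m_e)/p_e\rceil=k'-bq_i,\qquad 1\le k'\le q_i,$$
and add an edge from $(i,k')$ to $(j,k)$ with $b$ tokens and duration $\tau_i$.

The throughput of $j$ equals $q_j$ times the minimum, over the cycles of the expansion, of the number of tokens divided by the duration [25, 26]. A cycle whose ratio is too small can be guessed one vertex at a time in polynomial space.

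**Theorem 5.** *The subsequence problem, the three threshold problems of Theorem 2, and the throughput problem are PSPACE-complete. Liveness is coNP-complete.*

## 7 Open questions

- *Approximate edit distance.* Our two outcomes differ by an exponentially small fraction of the distance. Can the edit distance of compressed strings be approximated within a constant factor in polynomial time?
- *Approximate throughput.* Theorem 3 makes every multiplicative approximation coNP-hard, but the gap in Theorem 4 is exponentially small. How well can the throughput be approximated when the graph is promised to be live?
- *Rings without overlap.* Removing overlapping firings destroys the ring structure of our instances. Does hardness hold under both restrictions together?

## A Proofs for Sections 2 and 3

**Hardness of quantified subset sum.** Take a prenex quantified Boolean formula whose matrix is a CNF with three literals per clause. For each clause $j$, add two innermost existential variables $y_j,y_j'$. Let $\lambda_j$ be the number of true literals in the clause, plus $y_j+y_j'$.

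The clause is satisfied if and only if $y_j,y_j'$ can be chosen so that $\lambda_j=3$. Since $0\le\lambda_j\le5$, all of these equations hold if and only if $\sum_j6^j\lambda_j=\sum_j3\cdot6^j$. This is one linear equation in the variables.

Replace $x$ by $1-x$ for each variable $x$ with a negative coefficient, which does not change the truth of the quantified statement. If the resulting target lies outside $[0,W]$, the statement is false, and we output a fixed false instance.

**Proof of Lemma 2.** Let $\delta_x$ be the value of the register after $x$ jumps. All endpoints lie in $[0,d+1]$, so $0\le\delta_x\le R-1$. Extend $v$ by infinitely many blocks $\mathsf L$. We claim that the greedy embedding of the first $x$ cells of $u$ consumes exactly $Rx+\delta_x$ blocks of the text.

This holds for $x=0$. If it holds for $x$, the next text block is the one at offset $\delta_x$ in cell $x$, where offsets start at $0$.

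- If $c_x$ is false, then $\delta_{x+1}=\delta_x$. The pattern cell is $\mathsf S^R$, which consumes $R$ blocks.
- If $c_x$ is true, the pattern cell starts with $\mathsf L$. This is matched to the first $\mathsf L$ at offset at least $\delta_x$. That offset is $b_x$ if $a_x\le\delta_x<b_x$, because $b_x\le R-1$, and it is $\delta_x$ otherwise. In both cases it equals $\delta_{x+1}$. The rest of the pattern cell consumes $R-1$ more blocks.

Either way, the total becomes $R(x+1)+\delta_{x+1}$, which proves the claim.

The whole pattern thus consumes $RN+d+\alpha$ blocks, while $v$ has $RN+d$ blocks. So the greedy embedding stays inside $v$ if and only if $\alpha=0$. ∎

## B The grammars

We prove Lemma 3. All of the numbers below have polynomially many bits and can be computed in polynomial time, so each power costs polynomially many rules.

**The pattern.** The second half of $P_i(s)$ starts at jump number $\sigma_i=N_{i-1}+[Q_i=\forall]$. By induction, the jumps of $P_i(s)$ with a false condition are those with numbers in $s+H_i$, where
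$$H_0=\{0\},\qquad H_i=H_{i-1}\cup(H_{i-1}+\sigma_i+w_i).$$
Let $h_i=\max H_i$. This is the number of a jump of $P_i(0)$, so $h_i<N_i$. In particular $h_{i-1}<\sigma_i+w_i$, and the first copy of $H_{i-1}$ lies entirely before the second.

Put $C=\mathsf L\,\mathsf S^{R-1}$, and define
$$U_0=\mathsf S^R,\qquad U_i=U_{i-1}\;C^{\,\sigma_i+w_i-h_{i-1}-1}\;U_{i-1}.$$
By induction, $U_i$ has $h_i+1$ cells. Those with numbers in $H_i$ equal $\mathsf S^R$, and the others equal $C$. Hence
$$u=U_n\,C^{\,N_n-h_n-1}.$$

**The text.** For a program $A$ with endpoints in $[0,R-1]$, let $\operatorname{txt}(A)$ be the concatenation of its text cells from (1). We write $P_i$ for $P_i(s)$, since the endpoints do not depend on $s$.

The endpoints of $P_i$ are at most $d_i+1$, so the last $R-d_i-1$ blocks of $\operatorname{txt}(P_i)$ are all $\mathsf L$. Let $V_i$ be the string that remains when they are removed. Adding $h$ to all endpoints moves every block $\mathsf S$ exactly $h$ places to the right. Therefore, for $0\le h\le R-d_i-2$,
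$$\operatorname{txt}(P_i+h)=\mathsf L^h\,V_i\,\mathsf L^{R-d_i-1-h}.\tag{3}$$

At level $0$ we have
$$V_0=\mathsf L^{Rt}\,\mathsf S\,\mathsf L^{R(W-t)}.$$
For $i\ge1$, write $d=d_{i-1}$ and $V=V_{i-1}$. Since $d_i\le R-2$, the translations used by the gates are within the range of (3).

If $Q_i=\forall$, then $d_i=2d$ and
$$\operatorname{txt}(P_i)=\big(V\mathsf L^{R-d-1}\big)\big(\mathsf L^{d+1}\mathsf S^{d}\mathsf L^{R-2d-1}\big)\big(\mathsf L^{d}V\mathsf L^{R-2d-1}\big).$$
Removing the last $R-2d-1$ blocks gives
$$V_i=V\,\mathsf L^{R}\,\mathsf S^{d}\,\mathsf L^{R-d-1}\,V .$$

If $Q_i=\exists$, then $d_i=2d+1$ and
$$\operatorname{txt}(P_i)=\big(V\mathsf L^{R-d-1}\big)\big(\mathsf L^{d+1}V\mathsf L^{R-2d-2}\big)\big(\mathsf L^{d}\mathsf S^{d+1}\mathsf L^{R-2d-1}\big).$$
Removing the last $R-2d-2$ blocks gives
$$V_i=V\,\mathsf L^{R}\,V\,\mathsf L^{R-d-2}\,\mathsf S^{d+1}\,\mathsf L .$$

Finally, $v=\operatorname{txt}(P_n)\,\mathsf L^{d_n}=V_n\,\mathsf L^{R-1}$. These recurrences give SLPs of polynomial size for both strings. ∎

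## C Proofs for Section 5

### C.1 Proof of Lemma 5

Let $\kappa<2^n$. On $[-h,h]$ the verdict is monotone in $\rho$, so $\mu_\kappa$ maps this interval monotonically into $[-(h+1),h+1]$. It fixes all other values, and is therefore non-decreasing. The remaining maps are constant. A value outside $[-n,n]$ can only be produced when $h=n$, which is the last step.

A *$j$-block* is a set of $2^j$ consecutive assignments that agree on $x_n,\dots,x_{j+1}$. Its *value* is the truth value of $Q_jx_j\cdots Q_1x_1\,F$ under that partial assignment. We prove the following by induction on $j$.

> If the register is $0$ on entering a $j$-block, then on reaching the last assignment of the block it satisfies $|\rho|\le j$, and its verdict there is the value of the block.

For $j=0$ this is the definition of the verdict. For $j\ge1$, the last assignment of the first half has $h=j-1$. By induction, at that point $|\rho|\le h$ and the verdict is the value of the first half. There are two cases.

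- *This value settles $Q_j$.* The register becomes $j$ or $-j$, according to whether the block is true or false. Every assignment of the second half before the last has $h<j$, so the register keeps this value, and the claim holds.
- *This value does not settle $Q_j$.* The register becomes $0$. The value of the block equals that of its second half, and the claim follows by induction.

Taking $j=n$ and recalling that $Q_{n+1}=\exists$ completes the proof. ∎

### C.2 Proof of Lemma 6

Put $T=2n+1$ and $f_k(r)=n+\mu_\kappa(r-n)$. By Lemma 5, this is a non-decreasing map from $\{0,\dots,T-1\}$ to $\{0,\dots,T\}$.

**Reading $k$.** A *residue formula* is a formula built with $\wedge$ and $\vee$ from atoms $k\equiv a\bmod\pi_i$, where $i\le n+2$. Negation adds nothing, since the negation of an atom is a disjunction of atoms. We first show that each binary digit of $\kappa$ has a residue formula that can be constructed in polynomial time. This is a standard conversion, as in [5].

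By the Chinese remainder theorem, we can compute constants $\gamma_{i,a}\in[0,M)$ such that $\kappa$ is congruent modulo $M$ to
$$\Sigma=\sum_{i}\gamma_{i,\,k\bmod\pi_i}.$$
Each digit of each summand is a disjunction of atoms. Moreover, $\kappa=\Sigma-jM$ for the unique $0\le j<n+2$ with $0\le\Sigma-jM<M$.

Iterated addition, subtraction and comparison have circuits of fan-in two and logarithmic depth that can be constructed in polynomial time [29]. Unfolding these circuits gives the required formulas.

For fixed $r$, the number $f_k(r)$ depends only on whether $\kappa<2^n$, on the number of trailing ones of $\kappa$, and on whether $\kappa$ satisfies $F$. So for each $j$ and $r$, we can construct in polynomial time a residue formula $G_{j,r}$ for the condition $j<T+f_k(r)$.

**Raising one value.** An atom $c$ is computed with drift $0$ by the jump $\langle0,1\mid c\rangle$. By Lemma 1, a residue formula $G$ is computed by a program $A_G$ whose length and drift $e$ are linear in the size of $G$. The drift does not depend on $k$.

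For $0\le j<2T$, let $\operatorname{Raise}(j,G)$ be the following program.

1. Perform $\langle i,i+e\rangle$ for $i=2T,2T-1,\dots,j+1$.
2. Perform $A_G+j$.
3. Perform $\langle i,i+e\rangle$ for $i=j-1,j-2,\dots,0$.

Suppose that the register starts at $\delta\in[0,2T]$. The instructions for indices above $\delta$ only move values above $\delta$. The instruction for index $\delta$ takes the register to $\delta+e+[\delta=j\text{ and }G]$. The instructions for indices below $\delta$ only move values below $\delta+e$, where for $A_G+j$ we use (∗). Hence
$$\operatorname{Raise}(j,G):\quad\delta\mapsto\delta+e+[\delta=j\text{ and }G],$$
and all of its endpoints lie in $[0,2T+e]$.

**Applying $f_k$.** We perform rounds $r=T-1,T-2,\dots,0$. Round $r$ performs $\operatorname{Raise}(j,G_{j,r})$ for $j=r,r+1,\dots,2T-1$. Each of these programs is translated by the sum of the drifts $e$ of those before it, and we measure the register relative to that sum. Let $E$ be the total drift.

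Suppose that the register starts at $r_0\in[0,T-1]$.

- Rounds $r>r_0$ leave its relative value unchanged, since they only use $j>r_0$.
- Round $r_0$ raises it one step at a time to $T+f_k(r_0)$.
- A round $r<r_0$ could raise it further only if $f_k(r_0)<f_k(r)$, which is impossible because $f_k$ is non-decreasing.

So the whole program takes $r_0$ to $E+T+f_k(r_0)$. Its endpoints lie in $[0,E+2T]$.

**From jumps to bumps.** Put $R=E+2T+1$ and write $y=Rk+\delta$ with $0\le\delta<R$. We replace each jump as follows.

- An unconditional jump $\langle a,b\rangle$ becomes the bumps modulo $R$ at the residues $a,a+1,\dots,b-1$, in that order.
- A jump $\langle a,a+1\mid k\equiv c\bmod\pi_i\rangle$ becomes the bump modulo $R\pi_i$ at the residue $Rc+a$.

All endpoints are below $R$. So these bumps leave $k$ unchanged and act on $\delta$ exactly as the jumps do.

Next we append a shift by $R-E-T$, which brings $y$ to $R(k+1)+f_k(r_0)$. Finally, we append the bumps modulo $R$ at the residues $T,T+1,\dots,R-1$. These do nothing if $f_k(r_0)<T$, and they carry $y$ to $R(k+2)$ if $f_k(r_0)=T$.

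Taking $r_0=n+\rho$ gives the formula in the lemma. The number of maps, the moduli and the shift are all polynomially bounded, and every modulus divides $RM$. ∎

### C.3 Removing overlapping firings

Take a ring, and let $K=\sum_im_i$. Just before the firings at time $t$ start, the channel entering $i$ holds
$$m_i+g_{i-1}z_{i-1}(t-1)-g_iz_i(t-1)\ge0$$
tokens. These numbers sum to $K$, and so $z_i(t)-z_i(t-1)\le K$.

Replace actor $i$ by $K$ copies $(i,j)$ for $0\le j<K$. Each copy has execution time $1$, and has rate $Kg_i$ on all of its channels. For all $j$ and $j'$, add a channel from $(i-1,j')$ to $(i,j)$ with
$$m_i+jg_i+(K-1-j')g_{i-1}$$
initial tokens. The new graph is strongly connected and consistent, and it has polynomial size in unary.

We claim that $z_{i,j}(t)=\lfloor(z_i(t)+j)/K\rfloor$. This is clear for $t<0$. For every integer $z$ we have
$$\min_{0\le j'<K}\Big(K\Big\lfloor\frac{z+j'}{K}\Big\rfloor+K-1-j'\Big)=z .$$
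So (2) and induction on $t$ give
$$z_{i,j}(t)=\left\lfloor\frac{g_{i-1}z_{i-1}(t-1)+m_i+jg_i}{Kg_i}\right\rfloor=\left\lfloor\frac{z_i(t)+j}{K}\right\rfloor,$$
as claimed.

Since $z_i$ increases by at most $K$ in one time step, each copy starts at most one firing per step. No two of its firings overlap, so forbidding overlap does not change the execution. Each copy of actor $i$ has $1/K$ times the throughput of $i$, which proves the second part of Theorem 4. ∎
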